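\documentclass[aps,pra,preprint,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact statistics of dominant balance and rogue wave localization in fully developed modulation instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how dispersion and nonlinearity balance in the statistically stationary stage of noise-driven modulation instability, a question so far approached by clustering simulated data. We use the standard model of this stage, the soliton condensate obtained from finite-gap solutions of the nonlinear Schr\"odinger equation with uniformly distributed phases. We first prove that the joint distribution of the field and all its derivatives at a point is that of explicit iterated integrals of a three-dimensional Brownian motion. In particular the field is exactly Gaussian, as has long been seen numerically. We then show that all three two-term balances occur. For a small tolerance $\varepsilon$, nonlinear propagation occupies a fraction of order $\varepsilon^{2}$ of the evolution map, whereas dispersive propagation, which clustering did not detect, occupies the much larger fraction $\varepsilon^{2/3}$. Finally, we show that in extreme events the ratio of the dispersive term to the nonlinear term locks to $-2/3$.
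\end{abstract}

\maketitle

\section*{Introduction}

A continuous wave governed by the focusing nonlinear Schr\"odinger equation (NLSE) amplifies weak noise until it breaks up into a disordered train of pulses. This modulation instability (MI) is found in optical fiber, on deep water and in many other media, and it is a leading mechanism for the formation of rogue waves \cite{Zakharov,Dudley}. After long propagation the field settles into a statistically stationary state. Although this state is strongly nonlinear, its intensity is observed to follow the exponential distribution of a Gaussian field \cite{AZ,Kraych}.

Gelash \emph{et al.} showed numerically that the stationary state is reproduced by a dense gas of bound solitons \cite{Gelash}, which is now known as the soliton condensate \cite{ElTovbis}. Soliton gas theory gives its fourth moment, $\langle|\psi|^4\rangle=2$ \cite{Congy24} (see also Ref.~\cite{Koch}). Very recently, Congy and El obtained intensity distributions for a wide class of soliton gases \cite{Congy26}. Their construction takes the exponential law of the condensate as an input from the simulations of Ref.~\cite{Gelash}. Exact intensity distributions are available for the defocusing equation \cite{DelVecchio}, but we know of no derivation of this law for MI.

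The intensity alone does not say which physical processes are at work at a given point. To address this, Ermolaev \emph{et al.} \cite{Ermolaev23} applied the data-driven dominant balance method of Callaham \emph{et al.} \cite{Callaham} to breathers and to noise-driven MI. By fitting Gaussian mixtures to the values of the three NLSE terms, they found two regimes: one of nonlinear propagation, and one in which all terms contribute. No regime of dispersive propagation was reported. Related work has supplied an objective score for such segmentations \cite{Kaiser} and a fully unsupervised search \cite{Ermolaev24}. All these methods work on samples from the joint distribution of the terms. For MI, that distribution has itself remained unknown.

In this paper, we derive it. We prove that in the soliton condensate the field and all its derivatives at a point are distributed as iterated integrals of Brownian motion. The exponential intensity law is the first case of this result. We then use it to find how often each dominant balance occurs, and which balance holds inside extreme events. All results are analytic, and the proofs are given in Methods.

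\section*{NLSE Solutions}

We use the normalization of Ref.~\cite{Ermolaev23},
\begin{equation}
i\psi_\xi+\psi_{\tau\tau}+|\psi|^2\psi=0, \label{nlse}
\end{equation}
where $\xi$ is distance, $\tau$ is co-moving time, and the input wave has unit power. It is convenient to collect the field and its derivatives in a formal series of real three-component vectors,
\begin{equation}
\R(\lambda)=\sum_{n\ge0}\rv_n\lambda^{-n},\qquad \rv_0=\ev_3,\qquad \R\cdot\R=1 .
\end{equation}
We write $\rv_n=(\re b_n,\im b_n,a_n)$. The constraint makes $a_n$ a polynomial in the $b_m,\bar b_m$ with $m<n$; for example $a_1=0$ and $a_2=-|b_1|^2/2$. The NLSE hierarchy consists of the commuting flows \cite{FNR}
\begin{equation}
\partial_k\R=\V_k\times\R,\qquad \V_k=\sum_{n=0}^k\rv_n\lambda^{k-n},\qquad k=0,1,2,\dots \label{flows}
\end{equation}
Here $\partial_0$ rotates the phase, $\partial_\tau=\partial_1$ and $\partial_\xi=-\partial_2$. Indeed, Eq.~(\ref{flows}) gives $b_{n+1}=-i\partial_1b_n+a_nb_1$ and $\partial_2b_1=ib_3$, so that
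\begin{equation}
b_1=\sqrt2\,\psi,\qquad b_2=-i\sqrt2\,\psi_\tau,\qquad b_3=-\sqrt2\,(\psi_{\tau\tau}+|\psi|^2\psi)=i\sqrt2\,\psi_\xi . \label{dict}
\end{equation}
Knowing $\rv_1,\dots,\rv_n$ is thus equivalent to knowing $\psi$ and its first $n-1$ derivatives in $\tau$.

A finite-gap spectrum is a set of distinct points $E_1,\dots,E_N$ in the upper half-plane. Let $P(\lambda)=\prod_n(\lambda-E_n)(\lambda-\bar E_n)$. The associated solutions are $\R=\Lv/\sqrt P$, where $\Lv=\lambda^N\ev_3+\cdots$ is a real vector polynomial with $\Lv\cdot\Lv=P$. Each connected component of the set of such $\Lv$ is an $N$-dimensional torus, on which the flows (\ref{flows}) are linear and span all directions \cite{Previato,Belokolos}. As in soliton gas theory \cite{ElTovbis}, we give the phases on the torus the uniform distribution, and we denote the average by $\langle\cdot\rangle$. When the frequencies are rationally independent, this is also the average of any single solution over the $(\xi,\tau)$ plane.

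The spectrum of the continuous wave consists of the real axis, the segment $K=[0,i\sqrt2]$ and its conjugate. We say that a sequence of spectra with $N\to\infty$ approaches the \emph{MI condensate} if the following conditions hold.
\begin{enumerate}
\item[(S1)] The $E_n$ stay in a fixed disc, and their largest distance from $K\cup\mathbb R$ tends to zero.
\item[(S2)] The measures $N^{-1}\sum_n\delta_{E_n}$ converge weakly to a measure $\nu$ whose restriction to $K$ has an almost everywhere positive density.
\item[(S3)] With $\log^+=\max(\log,0)$,
\[
\lim_{r\to0}\ \limsup_{N\to\infty}\ \frac1{N^{2}}\sum_{m\ne n}\log^+\frac{r}{|E_m-E_n|}=0 .
\]
\end{enumerate}
Condition (S3) excludes the bands of width $e^{-cN}$ that make up a soliton gas of less than critical density \cite{ElTovbis}.

These conditions express the effect of weak noise. In a time window $T$, the unstable sidebands $\Omega_l=2\pi l/T<\sqrt2$ correspond to double points $\lambda_l=i(2-\Omega_l^2)^{1/2}$ on $K$. A generic small perturbation splits each of them by an amount proportional to its amplitude \cite{GS}. Suppose, for example, that each $\lambda_l$ becomes two points within $T^{-3}$ of it and at least $e^{-o(T)}$ apart. Then (S1) holds, and (S2) holds with density proportional to $\eta/\sqrt{2-\eta^2}$ at $\lambda=i\eta$, which is the distribution used in Ref.~\cite{Gelash}. Since $|\lambda_l-\lambda_m|\ge(l-m)^2/T^2$, the normalized sum in (S3) is $O(\sqrt r)+o(1)$, so (S3) holds as well.

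\section*{Formulating dominant balance without clustering}

The three terms of Eq.~(\ref{nlse}) sum to zero, so their relative sizes are fixed by one complex number,
\begin{equation}
\chi=\frac{\psi_{\tau\tau}}{|\psi|^2\psi},\qquad i\psi_\xi:\psi_{\tau\tau}:|\psi|^2\psi=-(1+\chi):\chi:1 .
\end{equation}
For a tolerance $0<\varepsilon<1/2$ there are three disjoint two-term balances. Propagation is \emph{nonlinear} where $|\chi|\le\varepsilon$, and \emph{dispersive} where $|\chi|\ge1/\varepsilon$. It is \emph{stationary} where $|1+\chi|\le\varepsilon$, since dispersion and nonlinearity then cancel. Elsewhere all three terms contribute. We denote the probabilities of the three balances by $p_{\rm N}$, $p_{\rm D}$ and $p_{\rm S}$. They are the area fractions of a segmented evolution map.

This pointwise definition detects regimes that a variance-based fit can miss. For example, the Peregrine soliton at maximum compression is $\psi=1-4/(1+2\tau^2)$. It vanishes at $\tau^2=3/2$, where $\psi_{\tau\tau}=-2$. Each of these two zeros is therefore surrounded by a dispersive region for every $\varepsilon$.

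\section*{Results}

We first give the distribution of the field and its derivatives. Let $\mathbf W_s$ be a standard Brownian motion in three dimensions, where $s$ is an auxiliary parameter. Define $\rv_n(s)$ recursively by the It\^o equations
\begin{equation}
d\rv_n=d\mathbf W\times\rv_{n-1}-(n-1)\,\rv_{n-2}\,ds,\qquad \rv_n(0)=0\quad(n\ge1), \label{sde}
\end{equation}
with $\rv_0=\ev_3$ and $\rv_{-1}=0$.

\medskip\noindent\textbf{Theorem 1.} \emph{For any sequence of spectra satisfying (S1)--(S3) and any $n$, the variables $(\rv_1,\dots,\rv_n)$ at a fixed point $(\xi,\tau)$ converge, in distribution and with all moments, to the solution of Eq.~(\ref{sde}) at $s=1$. In particular, the limiting joint law of $(\psi,\psi_\tau,\psi_{\tau\tau})$ is that of}
\begin{equation}
\begin{gathered}
\psi=Z_1,\qquad \psi_\tau=\int_0^1Z_s\,dB_s,\\
\psi_{\tau\tau}=\int_0^1\!\Big(\int_0^sZ_t\,dB_t\Big)dB_s-2\int_0^1Z_s\re(\bar Z_s\,dZ_s).
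\end{gathered}\label{law}
\end{equation}
\emph{Here $Z$ is a complex Brownian motion with $\E|Z_s|^2=s$, and $B$ is an independent standard real Brownian motion.}
\medskip

The limit does not depend on $\nu$ or on how the double points were split. Since $Z_1$ is a circular Gaussian variable, the intensity $I=|\psi|^2$ has density $e^{-I}$ and $\langle I^n\rangle\to n!$ for every $n$. The case $n=2$ is the result of Ref.~\cite{Congy24}. Equation~(\ref{law}) also shows that the field is not a Gaussian process, because its derivatives are nonlinear in the Brownian motion.

Together with Eq.~(\ref{nlse}), Eq.~(\ref{law}) specifies the distribution of points in the equation space of Ref.~\cite{Ermolaev23}. We can therefore determine how common each balance is.

\medskip\noindent\textbf{Theorem 2.} \emph{Under the law (\ref{law}), the pair $(\psi,\psi_{\tau\tau})$ has a smooth, rapidly decreasing and strictly positive density $f$ on $\mathbb C^2$. The three balance fractions converge as $N\to\infty$, and as $\varepsilon\to0$ their limits satisfy}
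\begin{equation}
p_{\rm D}\sim C_{\rm D}\,\varepsilon^{2/3},\qquad p_{\rm N}\sim C_{\rm N}\,\varepsilon^{2},\qquad p_{\rm S}\sim C_{\rm S}\,\varepsilon^{2}. \label{fractions}
\end{equation}
\emph{The constants are finite and positive, and are given by}
\[
\begin{gathered}
C_{\rm D}=\pi\!\int|z|^{2/3}f(0,z)\,d^2z,\qquad C_{\rm N}=\pi\!\int|z|^6f(z,0)\,d^2z,\\
C_{\rm S}=\pi\!\int|z|^6f(z,-|z|^2z)\,d^2z .
\end{gathered}
\]

Fully developed MI thus contains four regimes, where clustering found two. Moreover, at small tolerance the dispersive balance is more common than the nonlinear one by a factor of order $\varepsilon^{-4/3}$. The reason is that the instability has destroyed the flat background. Low intensity now occurs in dips of finite curvature, where the nonlinear term vanishes as the cube of the amplitude.

We now turn to the balance at a given intensity, and in particular inside extreme events.

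\medskip\noindent\textbf{Theorem 3.} \emph{Under the law (\ref{law}), $\E[\,|\psi_\tau|^2\mid\psi\,]=I/3+1/6$, and}
\begin{equation}
\E[\chi\mid\psi]=-\frac23+\frac5{6I},\qquad
\E\big[\,|\chi-\E[\chi\mid\psi]|^2\,\big|\,\psi\big]=\frac{8I^2-2I+51}{180\,I^3}. \label{cond}
\end{equation}
\emph{Hence, conditionally on $I$, the ratio $\chi$ tends to $-2/3$ in mean square as $I\to\infty$.}
\medskip

Extreme events therefore involve all three terms, in the fixed proportion $-1:-2:3$. For comparison, $\chi=-1/2$ at the peak of a fundamental soliton, and $\chi=-16/27\approx-0.593$ at the peak of the Peregrine soliton. At the Peregrine intensity $I=9$, Eq.~(\ref{cond}) gives a mean of $-31/54\approx-0.574$ and a standard deviation of $0.072$. Points of this intensity thus have nearly the Peregrine balance, but the agreement does not persist as $I\to\infty$.

A linear Gaussian field with the same even power spectrum would have $\E[\,|\psi_\tau|^2\mid\psi\,]=1/2$ at every intensity. The intense events of MI are therefore much steeper, even though the two intensity distributions coincide. This agrees qualitatively with recent simulations, in which MI produces more numerous but smaller rogue wave regions than a comparable linear system \cite{Agafontsev26}.

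\section*{Discussion and Conclusions}

These results replace the fitted mixture model of Ref.~\cite{Ermolaev23}, in the stationary stage of MI, by an exact distribution with no adjustable parameter. They prove the exponential intensity law on which Ref.~\cite{Congy26} relies, and extend it to all derivatives of the field. They also provide benchmarks for any dominant balance algorithm. Equation~(\ref{cond}) in particular can be tested on any data that resolve both amplitude and phase.

The scope of the theorems should be kept in mind. They concern the condensate limit of finite-gap ensembles with uniform phases. That a noisy continuous wave relaxes to this state is the accepted description \cite{Gelash,Congy24,Congy26}, but it rests on numerical evidence and we have not proved it. The theorems do not describe the early stage of MI, where the background survives and is nonlinear as found in Ref.~\cite{Ermolaev23}. We have also not evaluated the constants in Eq.~(\ref{fractions}) in closed form, so we do not give the tolerance below which the dispersive balance prevails.

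Finally, one step of the proof holds for every finite-gap spectrum: each local moment is a universal combination of determinants of averaged currents. This offers a route to the statistics of other soliton gases. Correlations between distinct points are a further natural problem.

\section*{Methods}

The proof of Theorem 1 has three parts. We show that all moments are determined by a matrix of averaged currents, we compute the limit of that matrix, and we show that Eq.~(\ref{sde}) produces the same moments.

Several ideas come from earlier work. The currents are those of Ref.~\cite{FNR}. Their representation by differentials with real periods belongs to Whitham theory \cite{FFM,TW}, and the link between condensates and a Dirichlet problem appears in Ref.~\cite{BT}. Describing observables modulo total derivatives by determinants, and counting them by characters, follows the approach of Refs.~\cite{BBS,NS}. Equation~(\ref{sde}) couples Brownian rotations to a Loewner flow of $\lambda$, a construction used in conformal field theory \cite{BGLW}. We prove below the versions that we need.

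\bigskip\noindent\textbf{Currents and their minors}\\
Let $\mathcal A$ be the algebra of polynomials in $b_n,\bar b_n$ ($n\ge1$), where $b_n$ and $\bar b_n$ have weight $n$. The derivation $\partial_k$ raises the weight by $k$. We write $F\equiv G$ if $F-G$ is a \emph{total derivative}, that is, a finite sum $\sum_k\partial_kF_k$ with $F_k\in\mathcal A$. Total derivatives average to zero on every torus.

Put $\R=\R(\lambda)$, $\M=\R(\mu)$ and $D_\mu=\sum_{k\ge0}\mu^{-k-1}\partial_k$. Equation~(\ref{flows}) gives
\begin{equation}
\sum_{k\ge0}\mu^{-k-1}\V_k=\frac{\M}{\mu-\lambda},\qquad D_\mu\R=\frac{\M\times\R}{\mu-\lambda}. \label{gen}
\end{equation}
The currents $Q_{jk}=Q_{kj}\in\mathcal A$, of weight $j+k$, are defined by
\begin{equation}
Q(\lambda,\mu)=\frac{1-\R\cdot\M}{(\lambda-\mu)^2}=\frac{(\R-\M)\cdot(\R-\M)}{2(\lambda-\mu)^2}=\sum_{j,k\ge1}Q_{jk}\lambda^{-j-1}\mu^{-k-1}. \label{Q}
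\end{equation}
For example $Q_{11}=|\psi|^2$. Entries with an index below 1 are zero. By Eq.~(\ref{gen}),
\[
D_\kappa Q(\lambda,\mu)=\frac{\det[\R(\lambda),\R(\mu),\R(\kappa)]}{(\lambda-\mu)(\mu-\kappa)(\kappa-\lambda)} .
\]
This is symmetric in its three arguments, so
\begin{equation}
\partial_lQ_{jk}=\partial_kQ_{jl}\qquad(k,l\ge0). \label{closed}
\end{equation}

Let $q_{jk}=\langle Q_{jk}\rangle$. For any linear combination $\Phi$ of minors, including the empty minor 1, we claim that
\begin{equation}
\langle\Phi(Q)\rangle=\Phi(q). \label{factor}
\end{equation}
This is the null Lagrangian property of Jacobians \cite{Ball}. On the torus, $\partial_k$ multiplies the Fourier mode $n\in\mathbb Z^N$ by $i\omega_k(n)$. The sequence $\omega(n)=(\omega_k(n))_{k\ge0}$ is linear in $n$ and is nonzero for $n\ne0$. By Eq.~(\ref{closed}), the coefficient of a mode $n\neq0$ in any row of $Q$ is proportional to $\omega(n)$. Now expand each row of a minor in modes. A term survives averaging only if its modes sum to zero. If some of them are nonzero, the corresponding rows are linearly dependent and the determinant vanishes. Only the zero modes remain, which proves Eq.~(\ref{factor}).

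\bigskip\noindent\textbf{Spectral representation of the averaged currents}\\
Consider the surface $y^2=P(\lambda)$, with $y\sim\lambda^N$ at infinity on the first sheet. For $k\ge1$ define
\[
dp_k=\langle\V_k'\cdot\Lv\rangle\,d\lambda/y,
\]
where a prime denotes the derivative in the spectral parameter. This differential is regular at all finite points. Differentiating the first identity in Eq.~(\ref{gen}) and taking the scalar product with $\R$ gives, near infinity on the first sheet,
\begin{equation}
p_k=\lambda^k+\sum_{j\ge1}\frac{q_{jk}}{j}\,\lambda^{-j}. \label{pk}
\end{equation}

We show that $\im p_k$ is single-valued. Let $\bm\sigma$ be the Pauli matrices and $U=-\frac i2\V_k\cdot\bm\sigma$, so that $\partial_k(\Lv\cdot\bm\sigma)=[U,\Lv\cdot\bm\sigma]$. The eigenspace of $\Lv\cdot\bm\sigma$ with eigenvalue $y$ is a line that varies continuously. This remains true at the branch points, where $\Lv\ne0$ because the roots of $P$ are simple. With $v$ a unit vector on this line, define the continuous function $h_k=2\re\langle v^\dagger Uv\rangle$ on the finite part of the surface.

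Away from branch points, let $\Pi=(1+\Lv\cdot\bm\sigma/y)/2$. Along a line of the flow $\partial_k$, take an eigenvector $w$ that is holomorphic in $\lambda$ and solves $\partial_kw=Uw$. The left eigenvector $\tilde w$ with $\tilde ww=1$ solves $\partial_k\tilde w=-\tilde wU$. Using $w=\Pi w$ and $\operatorname{tr}\Pi\Pi'=0$, we have
\[
\begin{gathered}
\partial_k\log|w|^2=2\re v^\dagger Uv,\qquad
\partial_\lambda\log|w|^2=\tilde ww'+v^\dagger\Pi'v,\\
\partial_k(\tilde ww')=\operatorname{tr}\Pi U'=\frac{\V_k'\cdot\Lv}{2iy}.
\end{gathered}
\]
Since $v^\dagger\Pi'v$ is a smooth function on the torus, applying $\partial_k$ to the second identity and averaging gives $\partial_\lambda h_k=p_k'/2i$. For real $\lambda$ the matrix $U$ is anti-Hermitian, so $h_k=0$ on both sheets. Hence $h_k=\im p_k$. It is harmonic, and it is odd under $y\to-y$ because $dp_k$ is. It follows that $|h_k|$ is a continuous subharmonic function of $\lambda$, which vanishes on the real axis and at the branch points.

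We need bounds that do not depend on $N$. Let all $|E_n|<\rho$, with $\rho\ge1$, and let $H$ be the maximum of $|h_k|$ on $|\lambda|=\rho$. Outside this circle $h_k-\im\lambda^k$ is harmonic and vanishes at infinity. Its Fourier series bounds it on $|\lambda|=4\rho$ by $2(H+\rho^k)\sum_{n\ge1}4^{-n}$. The maximum principle for $|h_k|$ then gives $H\le(4\rho)^k+\frac23(H+\rho^k)$. Consequently
\begin{equation}
H\le5(4\rho)^k,\qquad |q_{jk}|\le12j\rho^j(4\rho)^k,\qquad \int_{|\lambda|<2\rho}|\nabla h_k|^2\le C(k,\rho). \label{bounds}
\end{equation}
The second bound follows from the Fourier coefficients in Eq.~(\ref{pk}). The third follows by integrating $\Delta h_k^2=2|\nabla h_k|^2$ against a fixed cutoff function of $\lambda$.

\bigskip\noindent\textbf{Reducing all moments to currents}\\
We now prove that every $F\in\mathcal A$ satisfies
\begin{equation}
F\equiv\Phi_F(Q) \label{reduce}
\end{equation}
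for some linear combination $\Phi_F$ of minors. Define integers $d_w$ by $\sum_wd_wz^w=\prod_{l\ge2}(1-z^l)^{-1}$. We show that the polynomials of weight $w$ have dimension at most $d_w$ modulo total derivatives, and then exhibit $d_w$ minors that are independent modulo total derivatives.

\emph{Upper bound.} Since $\partial_0b_n=ib_n$, a monomial with unequal numbers of factors $b$ and $\bar b$ is a total derivative. Polynomials with $m$ factors of each kind correspond to polynomials that are symmetric in $x_1,\dots,x_m$ and in $\tilde x_1,\dots,\tilde x_m$, through the map $\prod_lx_l^{n_l}\tilde x_l^{\tilde n_l}\mapsto\prod_lb_{n_l+1}\bar b_{\tilde n_l+1}$. By Eq.~(\ref{flows}), $\partial_kb_n=ib_{n+k}$ up to terms with three or more factors. So, up to terms with more factors, $\partial_k$ acts as multiplication by $i\sum_l(x_l^k-\tilde x_l^k)$.

Power sums generate the symmetric polynomials. Modulo total derivatives and terms with more factors, we can therefore eliminate the $\tilde x_l$. The number of factors cannot exceed the weight, so this procedure terminates. The remaining symmetric polynomials in the $x_l$ are counted, by weight, by
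\[
\sum_{m\ge0}\frac{z^{2m}}{(1-z)\cdots(1-z^m)}=\prod_{l\ge2}\frac1{1-z^l},
\]
where we have used Euler's identity.

\emph{Counting minors.} Take the minors with rows $j_1<\dots<j_m$ and columns $k_1<\dots<k_m$ such that $j_l\le k_l$ for all $l$. Regard them as polynomials in the entries of a general symmetric matrix, ordered lexicographically with $q_{11}>q_{12}>\dots>q_{22}>q_{23}>\cdots$. Their leading monomials $\prod_lq_{j_lk_l}$ are distinct, so they are linearly independent.

Their index sets are the semistandard tableaux with two columns of length $m$. By the dual Jacobi--Trudi identity, these have generating function $e_m^2-e_{m-1}e_{m+1}$, where $e_m$ is the elementary symmetric function of $z,z^2,\dots$. The sum over $m$ is $c_0-c_2$, where $c_l$ is the coefficient of $t^l$ in $\prod_{n\ge1}(1+tz^n)(1+z^n/t)$. Jacobi's triple product gives
\[
c_l+c_{l+1}=z^{l(l+1)/2}\prod_{n\ge1}(1-z^n)^{-1}.
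\]
Thus $c_0-c_2=\prod_{n\ge2}(1-z^n)^{-1}$, and exactly $d_w$ of these minors have weight $w$.

\emph{Independence.} Suppose that a combination of them satisfies $\Phi(Q)\equiv0$. By Eq.~(\ref{factor}), $\Phi(q)=0$ for every finite-gap spectrum. Choose the spectrum $z_1\pm\delta,\dots,z_m\pm\delta$, with any distinct $z_l$ in the upper half-plane, cut the plane along the short segments, and let $\delta\to0$. By Eq.~(\ref{bounds}) and removal of bounded singularities, $h_k\to\im\lambda^k$ on the first sheet, locally uniformly away from the $z_l$ and $\bar z_l$.

Near $z_l$ put $\lambda=z_l+\delta(t+1/t)/2$. For a small fixed $c$, the function $h_k$ is harmonic and uniformly bounded on $\delta/c\le|t|\le c/\delta$, and it is odd under $t\to1/t$. Its circular means are therefore $\gamma_l\log|t|$ for a constant $\gamma_l$. Evaluating at $|t|=c/\delta$ gives $\gamma_l\log(1/\delta)\to\im z_l^k$. On $|t|=1$ we have $dp_k/dt=O(1)$, $\oint dp_k=-2\pi\gamma_l$ and $\lambda^j=z_l^j+O(\delta)$. Contracting the large contour in $q_{jk}=-(2\pi i)^{-1}\oint\lambda^jdp_k$ onto the cuts and their conjugates, we obtain
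\[
q_{jk}\log(1/\delta)\ \longrightarrow\ 2\sum_l\im(z_l^j)\,\im(z_l^k).
\]

If $\Phi\neq0$, its nonzero homogeneous part of lowest degree must vanish on all these limits. By continuity the $z_l$ may coincide. That part therefore vanishes on all nonnegative integer combinations of the matrices $\im(z^j)\im(z^k)$, and hence, being a polynomial, on their linear span. The functions $\im(z^j)\im(z^k)$ with $j\le k$ are linearly independent, as their terms $z^j\bar z^k$ show. The span thus contains every symmetric matrix of the finite size involved. This contradiction gives $\Phi=0$ and proves Eq.~(\ref{reduce}).

\bigskip\noindent\textbf{Currents in the condensate limit}\\
Assume (S1)--(S3), fix $k$, and write $u_N=|h_k|$. These subharmonic functions are locally uniformly bounded. Along a subsequence they therefore converge in $L^1_{\rm loc}$ to a subharmonic function $u\ge0$ (Ref.~\cite{Hormander}, Theorem 4.1.9). By (S1) we may also assume that, off $K\cup\bar K\cup[-\rho,\rho]$, the first-sheet values of $h_k$ converge locally uniformly to a harmonic function $h$ with $|h|=u$. We show that $u=0$ almost everywhere on $K$.

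Fix $0<r<\eta<1$, take $N>1/r$, and retain only the $E_n$ with $\im E_n>\eta$. Let $\delta_n$ be the smaller of $1/N$ and half the distance from $E_n$ to the nearest other $E_m$. The discs of radius $\delta_n$ about the retained points are disjoint. Let $J_n$ be the Dirichlet integral of $u_N$ over the $n$th disc. Because $h_k$ changes sign on going once around $E_n$, the function $u_N$ has a zero on every concentric circle in this disc. For some radius $t_n\in(\delta_n/2,\delta_n)$ we have $\int|\partial_\theta u_N|^2d\theta\le J_n/\log2$, and so $u_N^2\le2\pi J_n/\log 2$ on that circle.

Let $\alpha_N$ spread a mass $1/N$ uniformly on each of these circles. By the Cauchy--Schwarz inequality and Eq.~(\ref{bounds}), $\int u_N\,d\alpha_N=O(N^{-1/2})$. Define $\beta_N$ in the same way with circles of radius $r$, and set
\[
\Gamma(\lambda)=\frac1N\sum_n\log^+\frac r{\max(|\lambda-E_n|,t_n)},\qquad -\Delta\Gamma=2\pi(\alpha_N-\beta_N).
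\]
On the small circle about $E_m$ we have $|\lambda-E_n|\ge|E_m-E_n|/2$ for $n\ne m$. Using also $\Gamma\ge0$ and $t_n>\delta_n/2$, we find
\[
\int|\nabla\Gamma|^2\le2\pi\!\int\Gamma\,d\alpha_N\le\frac{2\pi\log(2rN)}N+\frac{4\pi}{N^2}\sum_{m\ne n}\log^+\frac{4r}{|E_m-E_n|}.
\]
Now $2\pi\int u_N\,d(\alpha_N-\beta_N)=\int\nabla u_N\cdot\nabla\Gamma$. Condition (S3) and Eq.~(\ref{bounds}) therefore give
\[
\lim_{r\to0}\limsup_{N\to\infty}\int u_N\,d\beta_N=0 .
\]
A circle mean of $u_N$ is at least the corresponding disc mean. For fixed $r$, the disc means converge locally uniformly to those of $u$, which are continuous and at least $u$. Hence $\int_{\im\lambda>\eta}u\,d\nu=0$ for every $\eta$, and (S2) gives $u=0$ almost everywhere on $K$.

By upper semicontinuity of $u$, the function $h$ tends to zero at these points of $K$. It also tends to zero on the real axis, since the maximum principle in a large half-disc gives $u_N\le C\im\lambda$ on bounded subsets of the upper half-plane.

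The map $p(\lambda)=\sqrt{\lambda^2+2}$ takes the upper half-plane slit along $K$ onto the upper half-plane. Let $\mathcal F_k$ be the real polynomial with $\mathcal F_k(p(\lambda))=\lambda^k+O(1/\lambda)$. Then $h-\im\mathcal F_k(p)$ is a bounded harmonic function of $p$ whose boundary values vanish almost everywhere, so it is zero. The limit is thus independent of the subsequence, and $p_k\to\mathcal F_k(p(\lambda))$ near infinity. Cauchy's formula gives $\sum_{k\ge0}\mu^{-k-1}\mathcal F_k(p)=p'(\mu)/(p(\mu)-p)$. Comparing with Eq.~(\ref{pk}), we conclude that $q_{jk}\to q^*_{jk}$, where
\begin{equation}
\sum_{j,k\ge1}q^*_{jk}\lambda^{-j-1}\mu^{-k-1}=-\partial_\lambda\partial_\mu\log\frac{p(\lambda)-p(\mu)}{\lambda-\mu}. \label{qstar}
\end{equation}
By Eqs.~(\ref{factor}) and (\ref{reduce}), $\langle F\rangle\to\Phi_F(q^*)$ for every $F\in\mathcal A$.

\bigskip\noindent\textbf{Moments of the Brownian model}\\
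Define derivations of $\mathcal A$ by $X_c\R=\ev_c\times\R/\lambda$ for $c=1,2,3$, and by $Y\R=\R'/\lambda$. They preserve the constraint $\R\cdot\R=1$. Since $\frac12\sum_cX_c^2\R=-\R/\lambda^2$, Eq.~(\ref{sde}) is the diffusion with generator
\[
\mathcal G=\tfrac12\sum_cX_c^2+Y .
\]
Its components are iterated integrals and have all moments. The expectation at parameter $s$ obeys $\frac d{ds}\E_sF=\E_s\mathcal GF$, and $\mathcal G$ lowers the weight by two.

\emph{Total derivatives have zero mean.} Equation~(\ref{gen}) and the Jacobi identity give
\[
[X_c,D_\mu]=-\mu^{-1}\sum_{c'}(\ev_c\times\M)_{c'}X_{c'} .
\]
The coefficients are antisymmetric in $c,c'$, so the second-order terms in $[\sum_cX_c^2,D_\mu]$ cancel. Thus $[\mathcal G,D_\mu]$ is a derivation. Its two parts act as
\[
\Big[\tfrac12\sum_cX_c^2,D_\mu\Big]\R=\frac{\M\times\R}{\lambda\mu^2},\qquad
[Y,D_\mu]\R=\frac{\M'\times\R}{\mu(\mu-\lambda)}-\frac{\M\times\R}{\lambda(\mu-\lambda)^2}.
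\]
Their sum is $\partial_\mu(\mu^{-1}D_\mu\R)$. Hence $[\mathcal G,\partial_k]=-k\partial_{k-2}$ for $k\ge2$, and the commutator vanishes for $k=0,1$. So $\mathcal G$ maps total derivatives to total derivatives. These vanish at the starting point $\R=\ev_3$, which all the flows fix. Induction on the weight now gives $\E_sF=0$ whenever $F\equiv0$.

\emph{Minors factorize.} From the definitions,
\[
\begin{aligned}
X_c(\R\cdot\M)&=(\lambda^{-1}-\mu^{-1})\,\ev_c\cdot(\R\times\M),\\
\mathcal G(\R\cdot\M)&=\big[\lambda^{-1}\partial_\lambda+\mu^{-1}\partial_\mu-(\lambda^{-1}-\mu^{-1})^2\big](\R\cdot\M).
\end{aligned}
\]
The second identity gives $\mathcal GQ=(\lambda\mu)^{-2}+\partial_\lambda(Q/\lambda)+\partial_\mu(Q/\mu)$, that is,
\begin{equation}
\mathcal GQ_{jk}=\delta_{j1}\delta_{k1}-jQ_{j-2,k}-kQ_{j,k-2}. \label{GQ}
\end{equation}
The first gives $X_cQ=(\lambda\mu)^{-1}\ev_c\cdot D_\mu\R$. Using $\V_k=\lambda\V_{k-1}+\rv_k$, this reads
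\begin{equation}
X_cQ_{jk}=\ev_c\cdot\partial_{k-1}\rv_j=\ev_c\cdot\nabla_k\rv_{j-1},\qquad \nabla_k=\partial_k-\rv_k\times{} . \label{XQ}
\end{equation}
The symmetry of $Q$ then implies $\partial_{j-1}\rv_{k+1}=\partial_k\rv_j$, and so $\partial_j\rv_k-\partial_k\rv_j=\rv_j\times\rv_k$. This says that the operators $\nabla_k$ commute.

Introduce formal differentials $dt_k$, for finitely many $k\geq1$. Put $d=\sum_kdt_k\,\partial_k$, $\nabla=\sum_kdt_k\nabla_k$ and $\vartheta_j=\sum_kQ_{jk}\,dt_k$. The minors of $Q$ are the coefficients of $\vartheta_{j_1}\wedge\dots\wedge\vartheta_{j_m}$, and each $\vartheta_j$ is closed by Eq.~(\ref{closed}). When $\mathcal G$ acts on such a product, the terms in which it differentiates two different factors contain
\[
\sum_cX_c\vartheta_j\wedge X_c\vartheta_l=\sum_c(\nabla\rv_{j-1})_c\wedge(\nabla\rv_{l-1})_c=d\,(\rv_{j-1}\cdot\nabla\rv_{l-1}).
\]
The last equality holds because $\nabla$ respects the scalar product and $\nabla^2=0$. An exact form times closed forms is exact, so these terms are total derivatives. In the remaining terms $\mathcal G$ acts on one entry at a time through Eq.~(\ref{GQ}). They sum to minors with a shifted row, minors with a shifted column, and possibly a cofactor.

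Let $q(s)$ solve $\dot q_{jk}=\delta_{j1}\delta_{k1}-jq_{j-2,k}-kq_{j,k-2}$ with $q(0)=0$. We have shown that the expected minors of $Q$ and the minors of $q(s)$ obey the same triangular linear system, with the same initial values. They are therefore equal.

To find $q(s)$, put $g_s(\lambda)=\sqrt{\lambda^2+2s}$ and $\Lambda=\log[(g_s(\lambda)-g_s(\mu))/(\lambda-\mu)]$. Since $\partial_sg_s=g_s'/\lambda$, we have
\[
\partial_s\Lambda=(\lambda^{-1}\partial_\lambda+\mu^{-1}\partial_\mu)\Lambda-(\lambda\mu)^{-1}.
\]
Applying $-\partial_\lambda\partial_\mu$ shows that $-\partial_\lambda\partial_\mu\Lambda$ is the generating function of $q(s)$. By Eq.~(\ref{qstar}), $q(1)=q^*$. With Eq.~(\ref{reduce}) we conclude that
\begin{equation}
\E_1F=\Phi_F(q^*)=\lim_{N\to\infty}\langle F\rangle\qquad\text{for all }F\in\mathcal A. \label{moments}
\end{equation}

\bigskip\noindent\textbf{From moments to distributions}\\
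A cubic expression in Gaussian variables need not be determined by its moments, so a further argument is required. Equation~(\ref{Q}) gives $|\rv_n|^2=2Q_{nn}-2Q_{n+1,n-1}$ for $n\geq1$. By Eq.~(\ref{bounds}), the mean of $|\rv_n|^2$ is at most $C^n$, uniformly in $N$ and hence also in the Brownian model. So there is a $\zeta_0>0$ such that $\R$ is a random holomorphic function of $\zeta=1/\lambda$ in $|\zeta|<\zeta_0$, and its supremum $S\ge1$ there has uniformly bounded mean square. By Montel's theorem the laws of $\R$ are tight. Any limit law satisfies the same bound on $S$, and by uniform integrability it has the moments (\ref{moments}).

Consider either such a limit law or the Brownian law. For real $\zeta$ we have $|\R|=1$. The two-constants theorem in each half-disc gives $|\R(\zeta)|\le S^{\theta(\zeta)}$, where $\theta$ is the harmonic measure of the semicircular arc. The set where $\theta<1/m$ is a connected neighborhood of the real diameter. On the $m$-fold product of this set, the mean of $\R(\zeta_1)\otimes\dots\otimes\R(\zeta_m)$ is holomorphic, because the integrand is dominated by $S$.

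The Taylor coefficients of this mean at the origin are moments of the $\rv_n$, so it is the same function for both laws. At real points it gives the mixed moments of bounded random vectors, which do determine their joint distribution. A holomorphic function is determined by its values at real points, so the two laws coincide. This proves convergence in distribution.

It remains to derive Eq.~(\ref{law}). Set $Z=-i(W^1+iW^2)/\sqrt2$ and $B=-W^3$. Equation~(\ref{sde}) becomes
\[
db_1=\sqrt2\,dZ,\qquad db_2=-ib_1\,dB,\qquad db_3=-ib_2\,dB-\sqrt2\,|Z|^2dZ-2b_1\,ds .
\]
By Eq.~(\ref{dict}), $\psi=Z$, $d\psi_\tau=Z\,dB$, and
\[
d(\psi_{\tau\tau}+|Z|^2Z)=\psi_\tau\,dB+|Z|^2dZ+2Z\,ds .
\]
Subtracting $d(|Z|^2Z)=2|Z|^2dZ+Z^2d\bar Z+2Z\,ds$ gives Eq.~(\ref{law}) and completes the proof of Theorem 1.

\bigskip\noindent\textbf{Finding the balance fractions}\\
The triple $(b_1,b_2,b_3)$ is itself a diffusion on $\mathbb C^3$. Its vector fields are polynomial and strictly triangular, meaning that the equation for $b_n$ involves only the $b_m$ with $m<n$. They are therefore divergence-free. For the same reason the solution, its derivatives in the initial data and its inverse Jacobian have all moments. Brackets of the $X_c$ generate the fields $\R\mapsto\lambda^{-n}\ev_c\times\R$. For $c=1,2$, such a field leaves $b_m$ fixed when $m<n$ and translates $b_n$ in the direction $-i$ or $1$. The brackets thus span all six real directions at every point.

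Under these conditions the Malliavin matrix has all inverse moments \cite{Hairer}, and the density at $s>0$ is a Schwartz function (Ref.~\cite{Nualart}, Proposition 2.1.5). It is a smooth nonnegative solution of the forward equation, whose operator is $\frac12\sum_cX_c^2-Y-\partial_s$. By Bony's maximum principle \cite{Bony}, a zero of such a solution propagates along the integral curves of the $X_c$. These curves connect any two points because the brackets span. A zero at $s=1$ would thus force the density to vanish identically, so the density is strictly positive.

The change of variables (\ref{dict}) is polynomial, with polynomial inverse and constant Jacobian. Integrating out $\psi_\tau$ therefore gives a positive Schwartz density $f$. The boundaries of the three balance regions have probability zero, so the fractions converge as $N\to\infty$. Their limits are
\[
\begin{aligned}
p_{\rm D}&=\varepsilon^{2/3}\int d^2z\,|z|^{2/3}\int_{|t|\le1}d^2t\ f(\varepsilon^{1/3}|z|^{1/3}t,\,z),\\
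p_{\rm N}&=\varepsilon^{2}\int d^2z\,|z|^{6}\int_{|t|\le1}d^2t\ f(z,\,\varepsilon|z|^3t),\\
p_{\rm S}&=\varepsilon^{2}\int d^2z\,|z|^{6}\int_{|t|\le1}d^2t\ f(z,\,-|z|^2z+\varepsilon|z|^3t).
\end{aligned}
\]
Dominated convergence as $\varepsilon\to0$ proves Theorem 2.

\bigskip\noindent\textbf{Conditioning on the intensity}\\
Shift $Z_s$ to $Z_s+As$. The Cameron--Martin density of this shift depends only on $Z_1$. The shifted mean of a functional $F$ is therefore $\E\,\varphi(Z_1+A)$, where $\varphi(\psi)=\E[F\mid\psi]$. This Gaussian convolution is injective, and by phase symmetry it suffices to take $A$ real. It maps
\begin{equation}
\psi,\quad I-1,\quad (I-2)\psi,\quad I^2-4I+2,\quad I^3-9I^2+18I-6 \label{laguerre}
\end{equation}
to $A$, $A^2$, $A^3$, $A^4$ and $A^6$ respectively. The shifted mean of $|\psi_\tau|^2$ is $\int_0^1(s+A^2s^2)\,ds=1/2+A^2/3$, which gives the first claim of Theorem 3.

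Write $Z=x+iy$ and $\hat x_s=x_s+As$, where $x_s$ and $y_s$ are independent and have variance $s/2$. The shifted $\psi_{\tau\tau}$ is $G_0-2(G_1+G_2+iG_3)$. Here $G_0$ is the double integral in $B$, and
\[
G_1=\int_0^1\hat x^2d\hat x,\qquad G_2=\int_0^1\hat xy\,dy,\qquad G_3=\int_0^1y\hat x\,d\hat x+\int_0^1y^2dy .
\]
The term $G_0$ has zero mean given $Z$, and $G_2$ has zero mean given $x$, so the mean square has no cross terms. The It\^o isometry gives $\E|G_0|^2=A^2/12+1/6$ and $\E G_2^2=A^2/16+1/24$. The other two terms have the orthogonal decompositions
\[
\begin{aligned}
G_1&=\Big(\frac{A^3}3+\frac A4\Big)+\int_0^1\!\Big(A^2+\frac s2\Big)dx_s+A\Big(x_1^2-\frac12\Big)+\Big(\frac{x_1^3}3-\frac{x_1}2\Big),\\
G_3&=\int_0^1\frac{A^2(1-s^2)+s}2\,dy_s+A\iint k(s,t)\,dx_s\,dy_t+\int_0^1xy\,dx+\int_0^1\!\Big(y_s^2-\frac s2\Big)dy_s,
\end{aligned}
\]
where $k=1$ for $t<s$ and $k=1-t$ for $t>s$. Summing the mean squares of the terms gives
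\[
\E G_1^2=\frac{A^6}9+\frac{2A^4}3+\frac{13A^2}{16}+\frac18,\qquad \E G_3^2=\frac{A^4}{15}+\frac{5A^2}{24}+\frac16 .
\]
The shifted $\psi_{\tau\tau}$ thus has mean $-\frac23A^3-\frac12A$ and mean square $\frac49A^6+\frac{44}{15}A^4+\frac{53}{12}A^2+\frac32$. Inverting with Eq.~(\ref{laguerre}), we obtain
\[
\E[\psi_{\tau\tau}\mid\psi]=\Big(\frac56-\frac23I\Big)\psi,\qquad
\E[\,|\psi_{\tau\tau}|^2\mid\psi\,]=\frac49I^3-\frac{16}{15}I^2+\frac{41}{60}I+\frac{17}{60}.
\]
The conditional variance of $\psi_{\tau\tau}$ is then $(8I^2-2I+51)/180$. Dividing the mean by $I\psi$ and the variance by $I^3$ proves Theorem 3.

\section*{Data Availability}
This work is analytical. No simulations were performed and no data were generated.

\end{document}
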